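\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global existence for the Maxwell--Dirac equations with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the massless Maxwell--Dirac
system in three space dimensions when the spinor fields do not travel at the
speed of light. In the Lorenz gauge the equations are
\begin{equation}\label{MD}
\begin{aligned}
&(\partial_t+\alpha_I\cdot\nabla)\psi^I=-ie_I(A_0-\alpha_I\cdot\bA)\psi^I,
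\qquad I=1,\dots,D,\\
&\Box A=J=\sum_I e_I(\rho_I,j_I),\qquad \partial_tA_0+\dv\bA=0 .
\end{aligned}
\end{equation}
Here $\Box=\partial_t^2-\Delta$, the potential $A=(A_0,\bA)$ is real,
$\psi^I$ takes values in $\mathbb C^2$, the charges $e_I$ are real numbers, and
$$\rho_I=|\psi^I|^2,\qquad j_I=\la\alpha_I\psi^I,\psi^I\ra,\qquad
\alpha_I=b_I+V_I\sigma .$$
In the last formula $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli
matrices, $b_I\in\R^3$, and $V_I$ is an invertible real $3\times3$ matrix.
A four-component Dirac field corresponds to a pair of indices with matrices
$V$ and $-V$.

The group velocities of the $I$-th field fill out the ellipsoid
$\Sigma_I=\{b_I+V_I\omega:|\omega|=1\}$. Our only structural hypothesis is
that these fields are slower than light:
\begin{equation}\label{slow}
c=\max_I\max_{v\in\Sigma_I}|v|<1 .
\end{equation}
The ellipsoids may be eccentric and off center, and they may cross, touch or
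coincide. This is the classical field model for a Weyl or Dirac semimetal,
where there are several anisotropic, tilted cones and the speeds are far below
that of light (see \cite{AMV}).

When the spinor and the electromagnetic field share one light cone, small data
global existence goes back to Choquet-Bruhat and Christodoulou \cite{CC} and
Georgiev \cite{Ge}. For a massive spinor the asymptotics were found by Flato,
Simon and Taflin \cite{FST}, Herr, Ifrim and Spitz \cite{HIS}, and Cho and Lee
\cite{CL,CL2}. Under \eqref{slow} the conformal and Lorentz symmetries of the
system are lost, and so is the null structure of the coupling.

The theory of wave equations with multiple speeds does not cover \eqref{MD}
either. The theorems of Yokoyama \cite{Y}, Sideris and Tu \cite{ST} and Sogge
\cite{S} require concentric spherical cones and quadratic terms that contain
only derivatives of the unknowns. Some undifferentiated terms are allowed in
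\cite{KY,MNS}, but there is a real obstruction. If $b_I=0$, $V_I=c\,\mathrm{Id}$
and we write $\psi=(\partial_t-c\,\sigma\cdot\nabla)u$, then \eqref{MD} has the
schematic form
$$(\partial_t^2-c^2\Delta)u=A\,\partial u,\qquad \Box A=(\partial u)^2 .$$
Ohta \cite{O} showed that the scalar system of this form, with
$\partial=\partial_t$ and $c<1$, has arbitrarily small solutions that blow up.
Much less is known when the cones are not concentric spheres. Anderson \cite{An}
treated a cubic system in two dimensions, X.~Wang \cite{W} a system whose
speeds agree in one direction, and Klainerman and Wang \cite{KW} cubic systems
in three dimensions.

We shall use the translations, the scaling operator
$S=t\partial_t+x\cdot\nabla$, and, for each spinor, the rotations of its own
cone. In the coordinates $(t,z)$ defined by $x=b_It+V_Iz$ we have
\begin{equation}\label{own}
\partial_t+\alpha_I\cdot\nabla_x=\partial_t|_z+\sigma\cdot\nabla_z,\qquad
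\alpha_I-x/t=V_I(\sigma-z/t),
\end{equation}
and $S=t\partial_t|_z+z\cdot\nabla_z$. With $\Omega=z\wedge\nabla_z$, the
components of $\Omega+\frac i2\sigma$ commute with the first operator in
\eqref{own}. We let $\Gamma$ run over the eight operators
\begin{equation}\label{Gamma}
1,\quad \partial_1,\partial_2,\partial_3,\quad S,\quad
\Omega_l+\tfrac i2\sigma_l\quad (l=1,2,3).
\end{equation}
The last three depend on $I$. They do not in general commute with $\Box$ or
with the equations of the other spinors.

It is convenient to prescribe the data at time $t=1$:
\begin{equation}\label{data}
\psi^I=f^I,\qquad (\bA,\partial_t\bA)=(g_0,g_1),\qquad
(A_0,\partial_tA_0)=\Bigl(\frac1{4\pi|x|}*\sum_Ie_I|f^I|^2,\ 0\Bigr).
\end{equation}
The $f^I$ are Schwartz functions, and $g_0,g_1$ are divergence free with
bounded derivatives of all orders. Gauss's law then holds, and the Lorenz
condition propagates. We assume that
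\begin{gather}
\sum_{|\beta|\le2}\la x\ra^{2+|\beta|}|\partial_x^\beta g_0|
+\sum_{|\beta|\le1}\la x\ra^{3+|\beta|}|\partial_x^\beta g_1|\le M,\label{large}\\
\sum_I\bigl(\|\la x\ra^4f^I\|_2+\|\la x\ra\nabla f^I\|_2\bigr)\le\eps .\label{small}
\end{gather}
Neither $M$ nor the total charge is required to vanish, and $M$ may be large.

\begin{theorem}\label{thm1}
Assume \eqref{slow}. For every $M$ there are $\eps_0>0$ and $C$ such that, if
\eqref{large} and \eqref{small} hold with $\eps\le\eps_0$, then \eqref{MD},
\eqref{data} has a unique smooth solution on $[1,\infty)\times\R^3$, and
$$\|\psi(t)\|_{H^1}\le C\eps,\qquad \|A(t)\|_\infty\le C/t .$$
\end{theorem}

We can also describe the solution for large times. Let
$U_I(t)=e^{-t\alpha_I\cdot\nabla}$ be the free propagator, and fix
$\delta=10^{-4}$. No attempt has been made to optimize this number.

\begin{theorem}\label{thm2}
Let $(\psi,A)$ be the solution in Theorem \ref{thm1}. The measures
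$t^3\rho_I(t,tv)\,dv$ converge weakly to measures $m_I$ supported on
$\Sigma_I$. Put
\begin{equation}\label{phase}
\Phi_I(v)=\frac{e_I}{4\pi}\sum_Ke_K\int
\frac{(1-u\cdot v)\,dm_K(u)}{\sqrt{|u-v|^2-|u\wedge v|^2}},\qquad |v|<1,
\end{equation}
and $\Phi_I(v)=0$ for $|v|\ge1$. Then there are $f^I_+\in L^2$ and a solution
of $\Box A^+=0$ with
\begin{gather}
\bigl\|\psi^I(t)-e^{-i\Phi_I(x/t)\log t}\,U_I(t)f^I_+\bigr\|_2\le C\eps t^{-\delta},
\label{modsc}\\
\|\partial(A-A^+)(t)\|_2\le C\eps t^{(\delta-1)/2}.\label{fieldsc}
\end{gather}
If the charges are all positive and $f^I\ne0$, then $U_I(-t)\psi^I(t)$ has no
limit in $L^2$.
\end{theorem}

To our knowledge these results are new even for one spinor with a spherical
cone. They do not address large spinor data, massive spinors, or cones that
meet or lie outside the light cone.

Our starting point is the method of Sogge \cite{S}, which rests on an estimate
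of Keel, Smith and Sogge \cite{KSS}. There one gives up the Lorentz boosts and
exploits the spatial decay that comes from rotations. One converts it into
decay in time by a pointwise bound for the inhomogeneous wave equation in
which $S$ falls on the source. Sharp bounds at low order are then played
against slowly growing energies. We follow this plan with three changes.

First, the rotations are never commuted with $\Box$, and each is applied to its
spinor only once. The potential is estimated using $S$ alone, by the device
that Glassey and Strauss \cite{GS} used with the free transport operator. This
is why the relative position of the ellipsoids plays no role. Second,
\eqref{slow} makes light cones spacelike for the spinors, so retarded integrals
are dominated by integrals at a fixed time. Third, the sharp bounds concern the
charge density, which does not see the logarithmic phase. It converges in a
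weak norm at a power rate, and this absorbs the growth of the energies.
Arguments of the last kind are familiar from long range scattering; see
\cite{HN,IPWW}.

The next section contains the energy and pointwise estimates. In Section 3 we
show that the currents are nearly radial in space-time and deduce bounds for
the charge and the potential. The two theorems are proved in Sections 4 and 5.

\section{Background: Energy estimates and pointwise estimates}

Constants may depend on $M$ and on $e_I,b_I,V_I$, but not on $\eps\le1$ or on
the time interval. We write $\nabla$ for the spatial gradient, $\partial$ for
the space-time gradient, and $\rho=\sum_I\rho_I$. In this section and the next,
$(\psi,A)$ is a solution on $[1,T]$ with the regularity given by Theorem
\ref{local} below. In particular $\psi(t)$ is a Schwartz function. Fix
$$c_1=\frac{2c+1}3,\qquad c_2=\frac{c+2}3,\qquad\text{so that } c<c_1<c_2<1 .$$

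Let $W_I=e_I(A_0-\alpha_I\cdot\bA)$ and
$P_I=\partial_t+\alpha_I\cdot\nabla+iW_I$, so that $P_I\psi^I=0$. The matrix
$W_I$ is Hermitian, and the vector $\la\sigma\phi,\phi\ra$ has length
$|\phi|^2$ for $\phi\in\mathbb C^2$. Hence $P_I\phi=G$ implies
\begin{equation}\label{cons}
\partial_t|\phi|^2+\dv\la\alpha_I\phi,\phi\ra=2\operatorname{Re}\la G,\phi\ra,
\qquad |\la\alpha_I\phi,\phi\ra|\le c|\phi|^2 .
\end{equation}
In particular $\|\psi^I(t)\|_2$ is constant. Also
$\int(|x|-ct)_+^8\rho\,dx$ is nonincreasing, so that
\begin{equation}\label{ext}
\||x|^4\psi(t)\|_{L^2(|x|\ge c_1t)}\le C\eps .
\end{equation}
Our energy is
$$N(t)=\sum_{I,\Gamma}\Bigl(\|\Gamma\psi^I(1)\|_2
+\int_1^t\|P_I\Gamma\psi^I(s)\|_2\,ds\Bigr).$$
By \eqref{cons} it dominates $\sum\|\Gamma\psi^I(t)\|_2$. Let $N_1\le N$ be
the part of the sum with $\Gamma=1,\partial_1,\partial_2,\partial_3$. Since
$[\partial_t+\alpha_I\cdot\nabla,S]=\partial_t+\alpha_I\cdot\nabla$, we have
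\begin{equation}\label{comm}
|P_I\Gamma\psi^I|\le C\bigl(|A|+(t+|x|)|\partial A|\bigr)|\psi|,\qquad
|P_I\nabla\psi^I|\le C|\nabla A||\psi| .
\end{equation}

Given $(t,x)$ and a function $F$, let $\widetilde F(y)=F(t-|x-y|,y)$ be its
restriction to the backward light cone. Integrals of $\widetilde F$ are always
taken within $|x-y|\le t-1$.

\begin{proposition}\label{flux}
If $P_I\phi=G$ and $R>0$, then
$$\int_{|x-y|\le R}|\widetilde\phi|^2dy\le
C\Bigl(\|\phi(t)\|_{L^2(B(x,2R))}+\int_1^t\|G(s)\|_{L^2(B(x,2R))}\,ds\Bigr)^2 .$$
\end{proposition}

\begin{proof}
We may assume $R\le t-1$. Integrate \eqref{cons} over the shrinking balls
$B(x,t-s)$, $t-R\le s\le t$. The lateral boundary contributes at least $1-c$
times the integral on the left. That integral is therefore at most
$$\frac1{1-c}\Bigl(\|\phi(t-R)\|_{L^2(B(x,R))}
+\int_{t-R}^t\|G(s)\|_{L^2(B(x,R))}\,ds\Bigr)^2 .$$
Next integrate over the growing balls $B(x,2R-t+s)$. The boundary term now has
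the opposite sign, and so
$$\|\phi(t-R)\|_{L^2(B(x,R))}\le\|\phi(t)\|_{L^2(B(x,2R))}
+\int_{t-R}^t\|G(s)\|_{L^2(B(x,2R))}\,ds .\qedhere$$
\end{proof}

Write $A=A^h+w$, where $A^h$ is the free wave with the Cauchy data of $A$ and
$$w(t,x)=\frac1{4\pi}\int\frac{\widetilde J(y)}{|x-y|}\,dy .$$
The next result takes the place of the pointwise estimate in \cite{KSS,S}. Set
$$\mathcal B(t,x)=\frac1{t-1}\int_{|x-y|=t-1}|J(1,y)|\,dS(y).$$

\begin{proposition}\label{point}
If $t>1$ and $|x|\le c_2t$, then
\begin{equation}\label{pw}
|\partial w(t,x)|\le C\int\Bigl(\frac{|\widetilde J|}{|x-y|^2}
+\frac{|\widetilde{SJ}|}{t\,|x-y|}\Bigr)dy+C\mathcal B(t,x).
\end{equation}
\end{proposition}

\begin{proof}
Differentiating under the integral sign in the variable $y-x$ gives, at every
point,
\begin{equation}\label{dw}
\partial w=\frac1{4\pi}\int\frac{\widetilde{\partial J}}{|x-y|}\,dy+O(\mathcal B).
\end{equation}
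Let $\omega=(y-x)/|y-x|$. Then
$\widetilde{\nabla J}=\nabla_y\widetilde J+\omega\,\widetilde{\partial_tJ}$.
Since $t-|x-y|+y\cdot\omega=t+x\cdot\omega$, it follows that
$$\widetilde{SJ}=(t+x\cdot\omega)\,\widetilde{\partial_tJ}+y\cdot\nabla_y\widetilde J .$$
Now $t+x\cdot\omega\ge(1-c_2)t$ and $|y|\le2t$. So each component of
$\widetilde{\partial J}$ has the form
$p\,\widetilde{SJ}+p'\cdot\nabla_y\widetilde J$, with $|p|\le C/t$, $|p'|\le C$
and $|\nabla_yp'|\le C/|x-y|$. Insert this in \eqref{dw} and integrate the
second term by parts. There is no contribution from $y=x$, and the one from
$|x-y|=t-1$ is $O(\mathcal B)$.
\end{proof}

The terms that come from the data are harmless.

\begin{lemma}\label{hom}
We have $t|A^h|+|\partial A^h|\le C$ and $\mathcal B\le C\eps^2$ everywhere.
For $|x|\le c_2t$,
$$|A^h|+t|\partial A^h|\le Ct^{-2},\qquad \mathcal B\le C\eps^2t^{-5}.$$
\end{lemma}

\begin{proof}
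If $t$ is large, $|x|\le c_2t$ and $|x-y|\ge t-1$, then $|y|\ge(1-c_2)t/2$.
The bounds for the spatial components of $A^h$ follow from this remark,
\eqref{large} and Kirchhoff's formula. For the global ones we use that the
integrals of $\la y\ra^{-3}$ and $\la y\ra^{-2}$ over any sphere of radius
$t-1$ are $O(1)$ and $O(\log2t)$.

The remaining component is
$$A_0^h(t,x)=\int_{|x-y|\ge t-1}\frac{J_0(1,y)}{4\pi|x-y|}\,dy .$$
Integrating along the rays from $x$ to treat the surface integrals, we get
$$|A_0^h|+|\partial A_0^h|+\mathcal B\le
C\int_{|x-y|\ge t-1}\frac{|f|\,(|f|+|\nabla f|)}{|x-y|}\,dy .$$
The right side is $O(\eps^2)$ by Hardy's inequality, and so it is
$O(\eps^2/t)$ for all $t\ge1$. If $|x|\le c_2t$ it is $O(\eps^2t^{-5})$, by
\eqref{small} and the first remark.
\end{proof}

We also need a crude bound that holds in all of space.

\begin{lemma}\label{crude}
$\|A(t)\|_\infty+\|\partial A(t)\|_\infty\le C(1+N_1(t))^4$.
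\end{lemma}

\begin{proof}
Proposition \ref{flux} gives
$\|\widetilde\psi\|_2+\|\widetilde{\nabla\psi}\|_2\le CN_1(t)$. Applying it to
$\psi$ for dyadic values of $R$, and using Hardy's inequality, we also get
$$\int\frac{|\widetilde\psi|^2}{|x-y|^2}\,dy
\le C\int\frac{|\psi(t,y)|^2}{|x-y|^2}\,dy\le CN_1(t)^2 .$$
By the Schwarz inequality, $|w|\le CN_1^2$, which bounds $A$. The equation
gives $|\partial J|\le C|\psi|(|\nabla\psi|+|A||\psi|)$. Since $N_1$ is
nondecreasing, \eqref{dw} and Lemma \ref{hom} then bound $\partial A$.
\end{proof}

\section{Bounds for the current and auxiliary estimates}

In this section we suppose that, for some $\eta\in[\eps,1]$ and all
$1\le t\le T$,
\begin{equation}\label{boot}
N(t)+\|\psi(t)\|_{\dot H^{-1/8}}\le\eta t^\delta,\qquad t\|w(t)\|_\infty\le1 .
\end{equation}
The constants will not depend on $\eta$. By Lemmas \ref{hom} and \ref{crude},
\begin{equation}\label{Acrude}
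\|A(t)\|_\infty\le C/t,\qquad \|\partial A(t)\|_\infty\le Ct^{4\delta}.
\end{equation}
Put $\kappa=1/20$. For each $I$, in the coordinates of \eqref{own}, let
$$\Pi=1-\sigma\cdot z/t .$$
The eigenvalues of this Hermitian matrix are $1\pm|z|/t$, so
\begin{equation}\label{Pi}
\bigl|1-|z|/t\bigr|\,|\phi|\le|\Pi\phi|,\qquad\phi\in\mathbb C^2 .
\end{equation}
The first bound in the next lemma is a first order version of the weighted
estimate of Klainerman and Sideris \cite{KS}.

\begin{lemma}\label{out}
$\|\nabla(\Pi\psi^I)(t)\|_2\le C\eta t^{\delta-1}$ and
$\|\Pi\psi^I(t)\|_2\le C\eta t^{-\kappa}$.
\end{lemma}

\begin{proof}
We drop the index $I$. The identity
$(\sigma\cdot\nabla_z)(\sigma\cdot z)=3+z\cdot\nabla_z-i\sigma\cdot\Omega$ and
the equation give
$$t\,\sigma\cdot\nabla_z(\Pi\psi)=-(S+3-i\sigma\cdot\Omega+itW)\psi .$$
Since $\|\sigma\cdot\nabla_z\phi\|_2=\|\nabla_z\phi\|_2$, the first bound
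follows from \eqref{boot} and \eqref{Acrude}.

Choose $\zeta\in C_0^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit
ball, and let $\phi=\zeta(x/t)\Pi^2\psi$. Then $\|\phi\|_2\le C\eps$ and
$\|\nabla\phi\|_2\le C\eta t^{\delta-1}$. Therefore
$$\int\zeta(x/t)|\Pi\psi|^2dx=\int\la\phi,\psi\ra\,dx
\le\|\phi\|_{\dot H^{1/8}}\|\psi\|_{\dot H^{-1/8}}
\le C\eta^2t^{\delta-(1-\delta)/8}\le C\eta^2t^{-2\kappa}.$$
The region $|x|\ge t$ is handled by \eqref{ext}.
\end{proof}

It follows that the charge moves nearly along rays through the origin of
space-time. For a bounded function $F$ on $\R^3$, write
$\mathcal J_t(F)=\int F(x/t)J(t,x)\,dx$.

\begin{corollary}\label{weak}
For $1\le t\le t'\le T$ and $F\in C^1$,
\begin{gather}
\int\la x/t\ra\,\bigl|j_I-(x/t)\rho_I\bigr|\,dx\le C\eta^2t^{-\kappa},\label{rad}\\
\Bigl|\int F(x/t)\rho_I(t)\,dx-\int F(x/t')\rho_I(t')\,dx\Bigr|
\le C\eta^2t^{-\kappa}\|\la v\ra^{-1}\nabla F\|_\infty,\label{mom}\\
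|\mathcal J_t(F)-\mathcal J_{t'}(F)|\le C\eta^2t^{-\kappa}\|F\|_{C^1}.\label{Jw}
\end{gather}
\end{corollary}

\begin{proof}
We have
$\la\sigma_l\psi,\psi\ra-(z_l/t)|\psi|^2=\operatorname{Re}\la\sigma_l\Pi\psi,\psi\ra$.
By \eqref{own}, then, $|j_I-(x/t)\rho_I|\le C|\psi^I||\Pi\psi^I|$. So
\eqref{rad} follows from Lemma \ref{out} and \eqref{ext}. By \eqref{cons},
$$\frac d{dt}\int F(x/t)\rho_I\,dx
=\frac1t\int(\nabla F)(x/t)\cdot\bigl(j_I-(x/t)\rho_I\bigr)dx,$$
which gives \eqref{mom}. For \eqref{Jw}, replace $j_I$ by $(x/t)\rho_I$ using
\eqref{rad}, and apply \eqref{mom} to $F(v)$ and $vF(v)$.
\end{proof}

The next estimate is the main one. It says that the charge is spread out as
much as an $L^3$ density on a surface of size $t$, with a constant that does
not grow. For $R>0$, partition $\R^3$ into cubes $q$ of side $R$. Let $q^*$ be
the concentric cube of side $5R$, and put
$$\mu_q=\int_{q^*}\rho(t,x)\,dx .$$

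\begin{lemma}\label{cubes}
For all $R>0$,
\begin{equation}\label{l3}
\sum_q\mu_q^3\le C\eta^6(R/t)^4\min(1,R^2t^5).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat each $\rho_I$ separately, in its own coordinates. We drop
the index. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,1/4]$ and
$\chi=1$ on $[1/2,\infty)$. Define the angular density
$$\Theta(t,\omega)=\int_0^\infty\chi(r/t)\,|\psi(t,z=r\omega)|^2r^2dr,
\qquad\omega\in S^2 .$$
We first show that
\begin{equation}\label{Theta}
\|\Theta(t)\|_{L^3(S^2)}\le C\eta^2 .
\end{equation}
Let $\Theta_1$ be defined like $\Theta$, with $\Omega\psi$ in place of $\psi$.
Then $|\nabla_\omega\Theta|\le2\Theta^{1/2}\Theta_1^{1/2}$. Hence
$\|\Theta^{1/2}\|_{H^1(S^2)}\le CN$, and by Sobolev's theorem
$\|\Theta^{1/2}\|_{L^6}\le CN$. H\"older's inequality now gives
$$\|\Theta(t)\|_{W^{1,3/2}(S^2)}\le CN(t)^2\le C\eta^2t^{2\delta}.$$
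On the other hand, \eqref{mom} shows that $h=\Theta(t')-\Theta(t)$ has norm
at most $C\eta^2t^{-\kappa}$ in the dual of $C^1(S^2)$, if $t\le t'$.

Let $h_\lambda$ be a mollification of $h$ at scale $\lambda\le1$. The norms of
$h-h_\lambda$ in $L^{3/2}$ and $L^6$ are at most $C\lambda\|h\|_{W^{1,3/2}}$
and $C\|h\|_{W^{1,3/2}}$. Also
$\|h_\lambda\|_\infty\le C\lambda^{-3}\|h\|_{(C^1)^*}$. Thus, for
$t\le t'\le2t$,
$$\|h\|_{L^3}\le C\eta^2\bigl(\lambda^{1/3}t^{2\delta}+\lambda^{-3}t^{-\kappa}\bigr).$$
The choice $\lambda=t^{-3\kappa/10}$ gives $C\eta^2t^{2\delta-\kappa/10}$.
This is a negative power of $t$, so summing over dyadic times yields
\eqref{Theta}.

If $R$ is larger than a fixed small multiple of $t$, then \eqref{l3} follows
from $\sum\mu_q\le C\eps^2$. Otherwise split $\rho$ into $\chi\rho$ and
$(1-\chi)\rho$, where $\chi=\chi(|z|/t)$. Let $\Theta_q$ be the contribution
of $q^*$ to $\Theta$. It is supported in a cap of radius $CR/t$, and
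$\sum_q\Theta_q\le C\Theta$. So
$$\sum_q\Bigl(\int_{q^*}\chi\rho\,dx\Bigr)^3
\le C(R/t)^4\sum_q\|\Theta_q\|_{L^3}^3\le C(R/t)^4\|\Theta\|_{L^3}^3 .$$
For any $\phi$ we have
\begin{equation}\label{two}
\sum_q\Bigl(\int_{q^*}|\phi|^2dx\Bigr)^3\le C\min\bigl(\|\phi\|_2^6,\,R^6\|\phi\|_6^6\bigr)
\le CR^4\|\phi\|_2^2\|\phi\|_6^4 .
\end{equation}
By \eqref{Pi}, $(1-\chi)\rho\le4|\Pi\psi|^2$. Lemma \ref{out} and Sobolev's
theorem therefore bound the contribution of $(1-\chi)\rho$ by
$C\eta^6(R/t)^4t^{4\delta-2\kappa}$. This proves the bound
$C\eta^6(R/t)^4$. The other one follows from the first inequality in
\eqref{two} with $\phi=\psi$, since $\|\psi\|_6\le C\eta t^\delta$.
\end{proof}

We can now estimate the retarded potential.

\begin{proposition}\label{field}
For $1<t\le T$,
\begin{align}
\|w(t)\|_\infty&\le C\eta^2t^{-1},\label{w0}\\
\|\partial w(t)\|_{L^4(|x|\le c_2t)}&\le C\eta^2t^{\delta-5/4},\label{w4}\\
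\bigl\|\,|\partial w(t)|\,\psi(t)\bigr\|_{L^2(|x|\le c_2t)}&\le C\eta^3t^{\delta-2}.\label{wpsi}
\end{align}
\end{proposition}

\begin{proof}
For a cube $q$ of side $R$ put
$$\nu_q^{1/2}=\sum_I\Bigl(\|S\psi^I(t)\|_{L^2(q^*)}
+\int_1^t\|P_IS\psi^I(s)\|_{L^2(q^*)}\,ds\Bigr).$$
By Minkowski's inequality, $\sum_q\nu_q\le CN(t)^2\le C\eta^2t^{2\delta}$. If
$x\in q$, then $B(x,2R)\subset q^*$. By Proposition \ref{flux}, the integrals
of $|\widetilde\psi|^2$ and $|\widetilde{S\psi}|^2$ over $|x-y|\le R$ are then
at most $C\mu_q$ and $C\nu_q$.

Note that $|J|\le C|\psi|^2$ and $|SJ|\le C|\psi||S\psi|$. Decompose the
retarded integrals into the shells $R/2<|x-y|\le R$, with $R\le2t$ dyadic. Let
$q$ be the cube of side $R$ that contains $x$. We get
$$|w|\le C\sum_RR^{-1}\mu_q,\qquad
|\partial w|\le C\sum_R\bigl(R^{-2}\mu_q+t^{-1}R^{-1}\mu_q^{1/2}\nu_q^{1/2}\bigr)
+C\mathcal B,$$
the first everywhere and the second, by \eqref{pw}, for $|x|\le c_2t$. The term
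$\mathcal B$ is acceptable by Lemma \ref{hom}.

For each $R$, \eqref{l3} gives
$\|\mu\|_{\ell^\infty}\le\|\mu\|_{\ell^4}\le C\eta^2(R/t)^{4/3}$. This implies
\eqref{w0}. It also bounds the $L^4$ norm of the $R$-th term in the second sum
by
$$C\eta^2\bigl(R^{-5/4}(R/t)^{4/3}+t^{\delta-1}R^{-1/4}(R/t)^{2/3}\bigr).$$
Both powers of $R$ are positive, and \eqref{w4} follows.

Finally, $\|\psi\|_{L^2(q)}^2\le\mu_q$. So the product of $\psi$ with the
$R$-th term has $L^2$ norm at most
\begin{multline*}
R^{-2}\Bigl(\sum_q\mu_q^3\Bigr)^{1/2}+t^{-1}R^{-1}\Bigl(\sum_q\mu_q^2\nu_q\Bigr)^{1/2}\\
\le C\eta^3t^{-2}\min(1,Rt^{5/2})+C\eta^3t^{\delta-2}(R/t)^{1/3}.
\end{multline*}
The sum over $R$ is at most $C\eta^3t^{-2}(\log2t+t^\delta)$, which gives
\eqref{wpsi}.
\end{proof}

The factor $t^\delta$ in \eqref{w4} can be removed at the cost of some
regularity. Let
$$a(t,v)=t\,w(t,tv),\qquad B_k=\{|v|\le c_k\},\quad k=1,2 .$$

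\begin{lemma}\label{holder}
For $1\le t\le t'\le T$,
$$\|a(t)\|_{C^{1/5}(B_1)}\le C\eta^2,\qquad
\|a(t')-a(t)\|_{C^{1/5}(B_1)}\le C\eta^2t^{-\delta}.$$
\end{lemma}

\begin{proof}
By \eqref{w0}, \eqref{w4} and Morrey's inequality,
$\|a(t)\|_{C^{1/4}(B_2)}\le C\eta^2t^\delta$. For $F\in C_0^\infty$ and
$0\le\tau\le1$, let $F_\tau(v)$ be the value of
$(-\Delta)^{-1/2}\sin\bigl((1-\tau)\sqrt{-\Delta}\bigr)F$ at the point
$\tau v$. Kirchhoff's formula gives $\|F_\tau\|_{C^1}\le\|F\|_{C^1}$. By
Duhamel's formula and scaling,
\begin{equation}\label{dual}
\int F(v)\,a(t,v)\,dv=\int_{1/t}^1\mathcal J_{\tau t}(F_\tau)\,d\tau .
\end{equation}
Let $h=a(t')-a(t)$, with $t\le t'\le2t$. Using \eqref{Jw} and
$|\mathcal J_s(F)|\le C\eps^2\|F\|_\infty$, we obtain
$$\Bigl|\int Fh\,dv\Bigr|\le C\eta^2\|F\|_{C^1}
\Bigl(\frac1t+\int_{1/t}^1(\tau t)^{-\kappa}d\tau\Bigr)
\le C\eta^2t^{-\kappa}\|F\|_{C^1}.$$
Take for $F$ a mollifier of radius $\lambda=(c_2-c_1)t^{-4\kappa/17}$ centered
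at a point of $B_1$. Then
$$\|h\|_{L^\infty(B_1)}\le C\eta^2\bigl(\lambda^{1/4}t^\delta+\lambda^{-4}t^{-\kappa}\bigr)
\le C\eta^2t^{\delta-\kappa/17}.$$
Interpolation with the $C^{1/4}$ bound gives
$\|h\|_{C^{1/5}(B_1)}\le C\eta^2t^{\delta-\kappa/85}\le C\eta^2t^{-\delta}$.
Now sum over dyadic times, and note that $a(1)=0$.
\end{proof}

This bound will be used through the following standard fact.

\begin{lemma}\label{mult}
If $h\in C^{1/5}(\R^3)$ is supported in the unit ball, then for all $t>0$
$$\|h(\cdot/t)\phi\|_{\dot H^{-1/8}}\le C\|h\|_{C^{1/5}}\|\phi\|_{\dot H^{-1/8}} .$$
\end{lemma}

\begin{proof}
By scaling and duality we may take $t=1$ and replace $\dot H^{-1/8}$ by
$\dot H^{1/8}$. The expression of this norm by differences gives
$$\|h\phi\|_{\dot H^{1/8}}^2\le C\|h\|_\infty^2\|\phi\|_{\dot H^{1/8}}^2
+C\int|\phi(x)|^2\int\frac{|h(x)-h(y)|^2}{|x-y|^{3+1/4}}\,dy\,dx .$$
The inner integral is at most $C\|h\|_{C^{1/5}}^2\la x\ra^{-13/4}$. We conclude
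by Hardy's inequality $\||x|^{-1/8}\phi\|_2\le C\|\phi\|_{\dot H^{1/8}}$.
\end{proof}

\section{Proof of Theorem 1.1}

We begin with local existence, in a form adapted to the energy $N_1$.

\begin{theorem}\label{local}
There are a maximal $T_*\in(1,\infty]$ and a unique smooth solution of
\eqref{MD}, \eqref{data} on $[1,T_*)\times\R^3$. Locally uniformly in $t$, the
function $\psi(t)$ is Schwartz and all derivatives of $A(t)$ are bounded. If
$T_*<\infty$, then $N_1$ is unbounded on $[1,T_*)$.
\end{theorem}

\begin{proof}
All derivatives of $A^h$ are bounded on finite time intervals, and $H^2$ is an
algebra. Picard iteration for $(\psi,w,\partial w)$ in $H^2$ therefore gives a
local solution, which continues as long as $\|\psi\|_{H^2}$ stays bounded.
Tame product estimates and weighted energy estimates propagate the higher
derivatives and the Schwartz decay. Uniqueness among smooth solutions follows
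from the energy inequality in backward light cones.

Suppose that $T_*<\infty$ and that $N_1$ is bounded. Then so are
$\|\psi\|_{H^1}$ and, by Lemma \ref{crude}, $A$ and $\nabla A$. Let
$Y=\|\psi\|_{H^2}$ and $Z=\|\partial\nabla w\|_2$. In the rest of this proof
the constants may depend on the solution. We have
$\|\psi\|_\infty\le C\|\psi\|_{H^1}^{1/2}Y^{1/2}\le CY^{1/2}$, so the energy
inequalities for the two equations give
$$Y'\le C(1+ZY^{1/2}),\qquad Z'\le CY^{1/2}.$$
By Gronwall's inequality $Y+Z^2$ is bounded, which contradicts the maximality
of $T_*$.
\end{proof}

We shall use a continuity argument with $\eta=\eps^{1/2}$. At $t=1$ we have
$w=0$. Also $N(1)+\|f\|_{\dot H^{-1/8}}\le C\eps$, by \eqref{small}, the
equation, and the dual form of Hardy's inequality,
\begin{equation}\label{hardy}
\|\phi\|_{\dot H^{-1/8}}\le C\||x|^{1/8}\phi\|_2 .
\end{equation}
So if $\eps$ is small, \eqref{boot} holds for $T$ close to $1$. Assuming that
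it holds on $[1,T]$, we shall show that on this interval

\smallskip
{\bf i)} $t\|w(t)\|_\infty\le C\eps$;

{\bf ii)} $N(t)\le C\eps t^\delta$ and $\|\psi(t)\|_{H^1}\le C\eps$;

{\bf iii)} $\|\psi(t)\|_{\dot H^{-1/8}}\le C\eps t^\delta$.

\smallskip\noindent
For small $\eps$ these bounds improve \eqref{boot}, which therefore holds on
all of $[1,T_*)$. Theorem \ref{local} then gives $T_*=\infty$, and the
estimates in Theorem \ref{thm1} are contained in ii) and \eqref{Acrude}.

\medskip\noindent{\bf Proof of i):} This is \eqref{w0}, since $\eta^2=\eps$.

\medskip\noindent{\bf Proof of ii):} We estimate the right sides of
\eqref{comm}. By \eqref{ext} and \eqref{Acrude},
$$\bigl\|\bigl(|A|+(t+|x|)|\partial A|\bigr)\psi\bigr\|_{L^2(|x|\ge c_1t)}
\le C\eps t^{4\delta-3}.$$
For $|x|\le c_1t$ we write $A=A^h+w$ and use Lemma \ref{hom}, \eqref{w0} and
\eqref{wpsi}. The result is
$$N'(t)\le C\bigl(\eps t^{-2}+\eps\eta^2t^{-1}+\eta^3t^{\delta-1}\bigr),\qquad
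N_1'(t)\le C\bigl(\eps t^{-2}+\eta^3t^{\delta-2}\bigr).$$
Since $\eta^3\le\eps$, integration gives $N\le C\eps t^\delta$ and
$N_1\le C\eps$.

\medskip\noindent{\bf Proof of iii):} By Lemmas \ref{hom} and \ref{holder},
the function $v\mapsto tW_I(t,tv)$ has norm at most $C(\eta^2+t^{-1})$ in
$C^{1/5}(B_1)$. Extend it from $B_1$ to a function $h$, supported in the unit
ball, with comparable norm. The difference $W_I-t^{-1}h(x/t)$ is $O(1/t)$ and
is supported in $|x|\ge c_1t$. We apply Lemma \ref{mult} to $h$, and
\eqref{hardy} and \eqref{ext} to the difference. This gives
$$\|W_I\psi^I(t)\|_{\dot H^{-1/8}}\le
C\bigl(\eta^2t^{-1}+t^{-2}\bigr)\|\psi^I(t)\|_{\dot H^{-1/8}}+C\eps t^{-2}.$$
The group $U_I(t)$ is unitary on $\dot H^{-1/8}$. By the formula of Duhamel
and the inequality of Gronwall,
$\|\psi(t)\|_{\dot H^{-1/8}}\le C\eps t^{C\eta^2}$. If $\eps$ is so small that
$C\eta^2\le\delta$, this is iii). The proof of Theorem \ref{thm1} is
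complete. \qed

\section{Proof of Theorem 1.2}

By i)--iii), the results of Section 3 now hold for all $t\ge1$ with
$\eta=C\eps$.

\medskip\noindent{\bf The limiting potential.} By \eqref{mom} and \eqref{ext},
the measures $t^3\rho_I(t,tv)\,dv$ converge weakly to a measure $m_I$ of mass
$\|f^I\|_2^2$. It is supported on $\Sigma_I$, by \eqref{Pi} and Lemma
\ref{out}. By \eqref{l3} it gives mass $O(r^{4/3})$ to balls of radius $r$.

By Lemma \ref{holder}, $a(t)$ converges in $C^{1/5}(B_1)$ to a function
$a^\infty$, at the rate $t^{-\delta}$. Letting $t\to\infty$ in \eqref{dual},
and using \eqref{rad}, we find for $F$ supported in $B_1$ that
$$\int Fa^\infty dv=\sum_Ke_K\int(1,u)\int_0^1F_\tau(u)\,d\tau\,dm_K(u).$$
The inner integral is the pairing of $F$ with the retarded potential, at time
$1$, of a unit source on the ray $(\tau,\tau u)$. For $|v|<1$ and $v\neq u$,
the polynomial $p(\tau)=(1-\tau)^2-|v-\tau u|^2$ has exactly one root
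$\tau_0$ in $(0,1)$, and this potential equals
$$\frac1{2\pi|p'(\tau_0)|}=\frac1{4\pi\sqrt{|u-v|^2-|u\wedge v|^2}} .$$
The expression under the root is at least $(1-c^2)|u-v|^2$. So the bound for
the mass of balls shows that the integral in \eqref{phase} is continuous in
$v$, and that on $B_1$
$$\Phi_I(v)=e_I\bigl(a_0^\infty(v)-v\cdot\mathbf a^\infty(v)\bigr).$$
Together with Lemma \ref{hom} this gives, for $v=x/t\in B_1$,
\begin{equation}\label{W}
tW_I=\Phi_I(v)-e_I(\alpha_I-v)\cdot t\bA+O(t^{-\delta}).
\end{equation}

\medskip\noindent{\bf Proof of \eqref{modsc}:} We drop the index $I$. By
\eqref{ext} the values of $\Phi$ outside $B_1$ are immaterial, so we replace
$\Phi$ by a compactly supported $C^{1/5}$ extension of $\Phi|_{B_1}$. It
suffices to show that $U(-t)e^{i\Phi(x/t)\log t}\psi(t)$ varies by
$O(\eps T^{-\delta})$ in $L^2$ on each interval $[T,2T]$, $T\ge2$.

Let $\Phi^\lambda$ be a mollification of $\Phi$ at scale
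$\lambda=T^{-\kappa/6}$, and put $\Psi=e^{i\Phi^\lambda(x/t)\log t}\psi$.
Replacing $\Phi$ by $\Phi^\lambda$ causes an error
$O(\eps\lambda^{1/5}\log T)$, which is acceptable because $\kappa/30>\delta$.
By \eqref{W}, \eqref{own} and \eqref{ext},
$$(\partial_t+\alpha\cdot\nabla)\Psi=\frac it\,(\sigma-z/t)\cdot\beta\;\Psi+\mathcal E,
\qquad\|\mathcal E(t)\|_2\le C\eps T^{-1-\delta},$$
where $\beta=V^{\mathsf T}\bigl(\log t\,\nabla\Phi^\lambda(x/t)+e\,t\bA\bigr)$
for $|x|\le c_1t$ and $\beta=0$ otherwise. Thus
$|\beta|\le C\lambda^{-1}\log T$. The main term is not small in $L^1_tL^2_x$,
but
$$(\sigma-z/t)\cdot\beta=\tfrac12\bigl((\sigma\cdot\beta)\,\Pi+\Pi\,(\sigma\cdot\beta)\bigr).$$
Pair the equation with a free solution $\varphi=U(t)\varphi_0$,
$\|\varphi_0\|_2=1$. Since $\kappa/3-\kappa/6>\delta$, it is enough to prove
that
\begin{equation}\label{pair}
\frac1T\int_T^{2T}\!\!\int_{|x|\le c_1t}
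\bigl(|\Pi\psi||\varphi|+|\psi||\Pi\varphi|\bigr)dx\,dt\le C\eps T^{-\kappa/3}.
\end{equation}

The first term is $O(\eps T^{-\kappa})$ by Lemma \ref{out}. For the second, let
$\theta=T^{-2\kappa/3}$. Where $|t-|z||\ge\theta T$, we use
$|\Pi\varphi|\le C|\varphi|$ and, from \eqref{Pi},
$|\psi|\le2\theta^{-1}|\Pi\psi|$. This region contributes
$O(\eps\theta^{-1}T^{-\kappa})$. In the remaining shell,
$$|\Pi\varphi|\le2|\varphi_-|+\theta|\varphi|,\qquad
\varphi_-=\tfrac12\bigl(1-\sigma\cdot z/|z|\bigr)\varphi .$$
To estimate $\varphi_-$ we use a weight as in Alinhac \cite{Al}. Let
$\zeta(s)=\max(-\theta T,\min(s,\theta T))$. Then
$$\frac d{dt}\int\zeta(t-|z|)|\varphi|^2dz=2\int_{|t-|z||\le\theta T}|\varphi_-|^2dz,$$
so the space-time integral of $|\varphi_-|^2$ over the shell is
$O(\theta T)$. By the Schwarz inequality the shell contributes
$O(\eps\theta^{1/2})$. This proves \eqref{pair}, and hence \eqref{modsc}.

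\medskip\noindent{\bf Proof of \eqref{fieldsc}:} Take a partition of unity
$1=\sum_{k\ge0}\chi_k(t)$ on $[1,\infty)$, with $\chi_k$ supported in
$[2^{k-1},2^{k+1}]$ and $|\chi_k|+|t\chi_k'|\le C$. Let $w_k$ be the retarded
potential of $\chi_kJ$. The proofs of \eqref{wpsi} and Lemma \ref{crude} apply
to $w_k$, uniformly in $k$, because
$|S(\chi_kJ)|\le C(|J|+|SJ|)$ and $|x-y|\le t$ in \eqref{pw}. The energy
identity and \eqref{ext} then give, for all $t$,
$$\|\partial w_k(t)\|_2^2\le C\int_1^\infty\!\!\int|\chi_k|\,|\psi|^2|\partial w_k|\,dx\,ds
\le C\eps^22^{k(\delta-1)}.$$
For $t\ge2^{k+1}$, $w_k$ agrees with a free wave $w_k^+$, which obeys the same
bound. The series $A^+=A^h+\sum_kw_k^+$ converges in energy, and only the
terms with $2^{k+1}>t$ contribute to $(A-A^+)(t)$. Summing them gives
\eqref{fieldsc}.

\medskip\noindent{\bf Failure of linear scattering.} We use the argument of
Glassey \cite{Gl}. Suppose that $\|\psi^I(t)-\varphi(t)\|_2\to0$ for a free
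solution $\varphi$. Since $|W_I|\le C/t$, we get from \eqref{W}, \eqref{rad}
and \eqref{ext} that
$$it\frac d{dt}\int\la\psi^I,\varphi\ra\,dx
=t\int\la W_I\psi^I,\psi^I\ra\,dx+o(1)=\int\Phi_I\,dm_I+o(1).$$
If the charges are positive and $f^I\ne0$, the last integral is positive by
\eqref{phase}. Then $\int\la\psi^I,\varphi\ra\,dx$ grows like $\log t$, which
is impossible. The proof of Theorem \ref{thm2} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave
equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{An} J. Anderson, \emph{Global stability for a nonlinear system of
anisotropic wave equations}, arXiv:2104.11001.

\bibitem{AMV} N. P. Armitage, E. J. Mele and A. Vishwanath, \emph{Weyl and
Dirac semimetals in three-dimensional solids}, Rev. Mod. Phys. 90 (2018),
015001.

\bibitem{CL} Y. Cho and K. Lee, \emph{The global dynamics for the
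Maxwell--Dirac system}, arXiv:2406.18887.

\bibitem{CL2} Y. Cho and K. Lee, \emph{The retarded interaction and
non-scattering for 3D Maxwell--Dirac system}, arXiv:2611.17595.

\bibitem{CC} Y. Choquet-Bruhat and D. Christodoulou, \emph{Existence of global
solutions of the Yang--Mills, Higgs and spinor field equations in $3+1$
dimensions}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 481--506.

\bibitem{FST} M. Flato, J. Simon and E. Taflin, \emph{Asymptotic completeness,
global existence and the infrared problem for the Maxwell--Dirac equations},
Mem. Amer. Math. Soc. 127 (1997).

\bibitem{Ge} V. Georgiev, \emph{Small amplitude solutions of the
Maxwell--Dirac equations}, Indiana Univ. Math. J. 40 (1991), 845--883.

\bibitem{Gl} R. Glassey, \emph{Asymptotic behavior of solutions to certain
nonlinear Schr\"odinger--Hartree equations}, Comm. Math. Phys. 53 (1977),
9--18.

\bibitem{GS} R. Glassey and W. Strauss, \emph{Singularity formation in a
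collisionless plasma could occur only at high velocities}, Arch. Rational
Mech. Anal. 92 (1986), 59--90.

\bibitem{HN} N. Hayashi and P. Naumkin, \emph{Asymptotics for large time of
solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J.
Math. 120 (1998), 369--389.

\bibitem{HIS} S. Herr, M. Ifrim and M. Spitz, \emph{Modified scattering for
the three dimensional Maxwell--Dirac system}, Ann. PDE 12 (2026), article 14.

\bibitem{IPWW} A. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{On the
asymptotic behavior of solutions to the Vlasov--Poisson system}, Int. Math.
Res. Not. (2022), 8865--8889.

\bibitem{KY} S. Katayama and K. Yokoyama, \emph{Global small amplitude
solutions to systems of nonlinear wave equations with multiple speeds}, Osaka
J. Math. 43 (2006), 283--326.

\bibitem{KSS} M. Keel, H. Smith and C. D. Sogge, \emph{Almost global existence
for quasilinear wave equations in three space dimensions}, J. Amer. Math. Soc.
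17 (2004), 109--153.

\bibitem{KS} S. Klainerman and T. Sideris, \emph{On almost global existence
for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. 49 (1996),
307--321.

\bibitem{KW} S. Klainerman and X. Wang, \emph{Decay estimates of wave
equations in un-isotropic media}, arXiv:2508.12049.

\bibitem{MNS} J. Metcalfe, M. Nakamura and C. D. Sogge, \emph{Global existence
of quasilinear, nonrelativistic wave equations satisfying the null condition},
Japan. J. Math. 31 (2005), 391--472.

\bibitem{O} M. Ohta, \emph{Counterexample to global existence for systems of
nonlinear wave equations with different propagation speeds}, Funkcial. Ekvac.
46 (2003), 471--477.

\bibitem{ST} T. Sideris and S.-Y. Tu, \emph{Global existence for systems of
nonlinear wave equations in 3D with multiple speeds}, SIAM J. Math. Anal. 33
(2001), 477--488.

\bibitem{S} C. D. Sogge, \emph{Global existence for nonlinear wave equations
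with multiple speeds}, Contemp. Math. 320 (2003), 353--366.

\bibitem{W} X. Wang, \emph{Global solution of 3D anisotropic wave equations
with the same speed in one direction}, arXiv:2303.03973.

\bibitem{Y} K. Yokoyama, \emph{Global existence of classical solutions to
systems of wave equations with critical nonlinearity in three space
dimensions}, J. Math. Soc. Japan 52 (2000), 609--632.

\end{thebibliography}

\end{document}
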